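\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{{\cal L}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\begin{titlepage}
\vspace*{0.5cm}
\begin{center}
{\large {\bf Critical exponents at the Nishimori point of hierarchical lattices}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.2cm}

\begin{abstract}
\noindent
It has been argued that the regularity of the internal energy on the Nishimori line forces the correlation length exponents at the Nishimori point to be integer multiples of $1/d$, and exact values have been proposed on this basis. We determine both exponents rigorously for the $\pm J$ Ising model on diamond hierarchical lattices with a large cell, a family that includes lattices of dimension $d=2$ and $d=3$. They are expressed through a single one-dimensional integral, with an error that decays as a power of the cell size. At fixed dimension the crossover exponent tends to 2, and for almost all these lattices neither $d\nu_1$ nor $d\nu_2$ is an integer. Since all the identities of the Nishimori line hold, they do not imply the proposed discretization. The exponents of the square and cubic lattices are not determined here.
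\end{abstract}
\end{titlepage}

Critical points governed by frustration are among the least understood in statistical mechanics. The simplest is the multicritical point of the Ising model with randomly mixed ferromagnetic and antiferromagnetic bonds. It lies on the Nishimori line, where gauge symmetry yields exact identities \cite{Nishimori,book}, and has two relevant directions \cite{LdH}, with correlation length exponents $\nu_1<\nu_2$. Their values are known from numerical work \cite{H3,H2,WDZ}. The expansion around six dimensions has reached five loops without producing reliable estimates \cite{five}.

A different route was proposed by Delfino \cite{Delfino}. From the fact that the internal energy is regular along the Nishimori line on every lattice he inferred the discretization condition
\be
d\nu_1,\ d\nu_2\in\mathbb{N}\,,
\label{discrete}
\ee
where $d$ is the spatial dimension. Selecting the integers by comparison with numerical data gave $(1/\nu_1,1/\nu_2)=(2/3,1/4)$ in $d=2$ and $(1,3/5)$ in $d=3$. These values have since been treated as exact \cite{later}, although the estimate $1/\nu_1=0.652(2)$ obtained in $d=2$ is in tension with the first of them \cite{WDZ}.

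In this paper we compute the two exponents on lattices for which the renormalization group is exact, and prove that (\ref{discrete}) fails there, also for $d=2$ and $d=3$. These are the diamond hierarchical lattices \cite{BO}, whose Nishimori points have been studied numerically \cite{Nobre,HB,ONB}. The closest rigorous works are that of Collet and Eckmann \cite{CE} on the symmetric spin glass, and its extension by Kamphorst to a mixed ferromagnetic--spin glass fixed point \cite{Kamphorst}. They concern many parallel branches of two bonds each, and hence large dimension. The idea that many branches make the couplings nearly Gaussian comes from that setting \cite{CE,Gardner}. At fixed dimension the branches must also be long. The fixed point is then at strong coupling and the exponents are decided by exponentially rare weak bonds, which the central limit theorem does not control. We control them with a coefficient inequality for bounded analytic functions. To our knowledge this gives the first rigorous determination of both exponents at a frustrated Nishimori point in two or three dimensions.

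\vspace{.2cm}
We consider the Hamiltonian $H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j$ at temperature $T$, with $\sigma_i=\pm1$ and independent bonds equal to $1$ with probability $p$ and to $-1$ otherwise. The Nishimori line $T=T_N(p)$ is defined by $\tanh(1/T)=2p-1$. The lattice of generation zero is one bond joining two sites $A$ and $B$. That of generation $n+1$ consists of $b$ parallel chains from $A$ to $B$, each made of $s$ copies of generation $n$. Generation $n$ has length $s^n$ and $(bs)^n$ bonds, so that
\be
d=\frac{\ln (bs)}{\ln s}\,.
\ee
Summing over the internal spins leaves an effective coupling $K$ between $A$ and $B$, with $x=\tanh K=\langle\sigma_A\sigma_B\rangle_n$. The next generation is obtained through the exact operations
\be
z=x_1x_2\cdots x_s\,,\hspace{1cm}x'=\tanh\Big(\sum_{i=1}^b\artanh z_i\Big)\,,
\label{rg}
\ee
where the $x_i$ and the $z_i$ are independent copies of $x$ and $z$. Denoting the disorder average by square brackets, we set
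\be
G_n=[\langle\sigma_A\sigma_B\rangle_n]\,,\hspace{1cm}Q_n=[\langle\sigma_A\sigma_B\rangle_n^2]\,,\hspace{1cm}\xi^{-1}=-\lim_{n\to\infty}s^{-n}\ln G_n\,.
\ee

We will use two standard consequences of gauge symmetry \cite{book}. On the Nishimori line, $x$ is positive with conditional probability $(1+|x|)/2$ given $|x|\neq0$, and the same holds for $z$. This property is preserved by both operations in (\ref{rg}), and implies $G_n=Q_n$. At any temperature, $[\langle\sigma_A\sigma_B\rangle_T]=[\langle\sigma_A\sigma_B\rangle_T\langle\sigma_A\sigma_B\rangle_{T_N(p)}]$, and therefore
\be
2G_n-Q_n=Q_n\big|_{T_N(p)}-\Big[\big(\langle\sigma_A\sigma_B\rangle_T-\langle\sigma_A\sigma_B\rangle_{T_N(p)}\big)^2\Big]\,.
\label{ward}
\ee

The exponents will be expressed through the functions
\be
S(t)=\int_{-\infty}^{\infty}\frac{dK}{\sqrt{2\pi t}}\,\frac{e^{-K^2/2t}}{\cosh K}\,,\hspace{1cm}q(t)=1-e^{-t/2}S(t)\,.
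\ee
Let $t$ be the solution in $(1,2\ln s)$ of
\be
t=b\,q(t)^s\,,
\label{t}
\ee
and define
\be
L_1=\frac{st}{q(t)}\,q'(t)\,,\hspace{1cm}L_2=-\frac{2st}{q(t)}\,e^{-t/2}S'(t)\,.
\label{L}
\ee
We prove that there is a constant $\kappa>0$ such that the following holds for all sufficiently large $b$ and all $s$ in the range
\be
(\ln b)^2\leq s\leq\exp(b^\kappa)\,.
\label{range}
\ee
\begin{itemize}
\item[(i)] The Nishimori line contains a point $(p_c,T_c)$ whose trajectory converges to a fixed point with finite couplings of both signs. The linearized transformation at this fixed point has two simple eigenvalues $\lambda_1>\lambda_2>1$, with
\be
|\lambda_i-L_i|\leq b^{-1/11}\,,
\label{main}
\ee
and the rest of its spectrum lies in the disk of radius $b^{-1/11}$ around the origin.
\item[(ii)] At $(p_c,T_c)$ the derivative of $G_n$ along the Nishimori line has modulus $\lambda_1^{n+o(n)}$. The derivative with respect to $T$ at fixed $p$ has modulus $\lambda_2^{n+o(n)}$. The exponents are therefore
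\be
\nu_i=\frac{\ln s}{\ln\lambda_i}\,,\hspace{1cm}\phi=\frac{\nu_2}{\nu_1}=\frac{\ln\lambda_1}{\ln\lambda_2}\,.
\label{exponents}
\ee
\item[(iii)] On the Nishimori line close to $p_c$, $G_n$ stays bounded away from zero for $p>p_c$. For $p<p_c$ the correlation length is finite and diverges as $\xi=(p_c-p)^{-\nu_1+o(1)}$.
\end{itemize}
The range (\ref{range}) contains the lattices $b=s^{d-1}$ of any integer dimension $d\geq2$, once $s$ is large.

In the proof $C$ and $c$ denote positive absolute constants, and $O^*(Y)$ a quantity bounded in modulus by $b^{C\kappa}Y$. Only finitely many such constants occur, and $\kappa$ is taken small compared with all of them. Until the fixed point has been constructed, $o(1)$ refers to $b\to\infty$, uniformly in (\ref{range}).

\vspace{.2cm}
We begin with the Gaussian problem. Let $g_j(\mu,v)=\E\tanh^jK$, with $K$ Gaussian of mean $\mu$ and variance $v$, and
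\be
\Phi(\mu,v)=\big(b\,g_1(\mu,v)^s,\ b\,g_2(\mu,v)^s\big)\,.
\ee
For $\mu=v=t$ the density of $K$ is $e^{K-t/2}$ times the centered one, which gives $g_1=g_2=q(t)$. Integrating by parts and keeping the even part of the integrand, we also find
\be
(\partial_\mu+2\partial_v)\,g_j=t^{-1}\,\E\big(K\,\partial_K\tanh^jK\big)=-2j\,e^{-t/2}S'(t)\,,\hspace{1cm}j=1,2\,.
\ee
Hence a solution of (\ref{t}) gives a fixed point $(t,t)$ of $\Phi$, at which the Jacobian has eigenvectors $(1,1)$ and $(1,2)$ with eigenvalues $L_1$ and $L_2$.

By (\ref{range}), $bq(t)^s-t$ is negative at $t=1$ and positive at $t=2\ln s$, so a solution exists. For any solution in this interval we have
\be
\Lambda\equiv\ln(b/t)=-s\ln q(t)\,,\hspace{1cm}(1-2\kappa)\ln b\leq\Lambda\leq\ln b\,.
\label{Lambda}
\ee
Thus $-\ln q(t)\leq1/\ln b$, and $t\to\infty$ as $b\to\infty$. Now
\be
S(t)=t^{-1/2}F(1/t)\,,
\label{F}
\ee
with $F$ smooth on $[0,\infty)$ and $F(0)=\sqrt{\pi/2}$. It follows that
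\be
L_1=\Lambda\Big(\frac t2+O(1)\Big)\,,\hspace{.7cm}L_2=\Lambda\big(1+O(1/t)\big)\,,\hspace{.7cm}t=(2+o(1))\ln(s/\Lambda)\,.
\label{asympt}
\ee
The slope of $bq(t)^s$ is $L_1>1$ at every solution, so the solution is unique. We note for later use that
\be
t=O^*(1)\,,\hspace{1cm}s(1-q(t))=(1+o(1))\Lambda\,,\hspace{1cm}e^{-t/2}=O^*(1/s)\,.
\label{sizes}
\ee

We now turn to the exact transformation. A law of the chain variable $z$ is identified with its rescaled moments
\be
w_k=b\,\E z^k\,,\hspace{1cm}k\geq1\,.
\ee
If $u_j$ is the $j$-th moment of the variable $x'$ in (\ref{rg}), one renormalization step is the map
\be
(Rw)_j=b\,u_j^s\,.
\ee
The trajectory $w^{(n)}=R^nw^{(0)}$ of the lattice model has $w_1^{(n)}=bG_n^s$ and $w_2^{(n)}=bQ_n^s$. We set
\be
\tau(w)=\sum_{k\geq3}k|w_k|\,,\hspace{1cm}r=b^{-1/10}\,,
\ee
and consider laws with $\tau(w)\leq r^2$ and $0\leq w_1,w_2\leq3b^\kappa$.

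Single out one term of the sum in (\ref{rg}), call $\tilde K$ the sum of the others, and put $a=\tanh\tilde K$. Then
\be
(x')^j=\Big(\frac{a+z}{1+az}\Big)^j=a^j+\sum_{k\geq1}c_{jk}(a)\,z^k\,.
\label{series}
\ee
As a function of complex $z$ this is analytic and bounded by 1 in the unit disk. For any such function $\sum_kc_kz^k$, an inequality of F.~Wiener \cite{Bohr} states that $|c_k|\leq1-|c_0|^2$ for all $k\geq1$. In our case
\be
|c_{jk}(a)|\leq1-a^{2j}\leq j\sech^2\tilde K\leq2j\,e^{-\tilde K}\,,
\label{wiener}
\ee
uniformly in $k$. The function $e^{-\artanh z}=(1-z)(1-z^2)^{-1/2}=1-z+z^2/2-\dots$ has Taylor coefficients bounded by 1, so each term of $\tilde K$ contributes to $\E e^{-\tilde K}$ a factor at most $\exp\{(-w_1+w_2/2+r^2)/b\}$. Hence
\be
\E|c_{jk}(a)|\leq Cj\,e^{-w_1+w_2/2}\,.
\label{cbound}
\ee
Near $w_1=w_2=t$ this is $O^*(j/s)$, which will compensate the factor $s$ produced by the chains.

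Following Lindeberg \cite{Lindeberg}, we replace the $b$ terms $\artanh z_i$ one at a time by Gaussian variables $\Gamma$ of mean $w_1/b$ and variance $w_2/b$. The bound (\ref{cbound}) holds at every intermediate stage. Taylor expansion gives
\be
|b\,\E\tanh\Gamma-w_1|+|b\,\E\tanh^2\Gamma-w_2|+b\sum_{k\geq3}|\E\tanh^k\Gamma|=O^*(1/b)\,,
\ee
where the terms with $k\geq4$ are bounded together by $b\,\E(\Gamma^4e^{2|\Gamma|})$. By (\ref{series}), each replacement then changes $u_j$ by at most $Cjr^2e^{-w_1+w_2/2}/b$, and we obtain
\be
|u_j-g_j(w_1,w_2)|\leq Cj\,r^2\,e^{-w_1+w_2/2}\,.
\label{gauss}
\ee

Let $D$ be the set of laws with $\tau(w)\leq r^2$ and $|w_1-t|,|w_2-t|\leq1/10$. On $D$ the right hand side of (\ref{gauss}) is $O^*(jr^2/s)$. We claim that on $D$ the higher moments are suppressed by the transformation, in the sense that
\be
b\sum_{j\geq3}j^2|u_j|^{s-1}=O^*(b^{-1/4})\,.
\label{tail}
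\ee
To see this, write the Gaussian density for $(\mu,v)=(w_1,w_2)$ as
\be
(2\pi v)^{-1/2}\,e^{-\mu^2/2v}\,e^{\mu K/v-K^2/2v}\,,
\label{density}
\ee
where $\mu/v=1+O(1/t)$ and $|\mu^2/2v-t/2|\leq0.15+o(1)$. We split the sum at the even integer $J=2\lceil t^4\rceil$ and at $e^{5t}$.

The integral $\int(1-\tanh^jK)e^KdK$ equals $\pi$ for $j=1,2$ and $3\pi/2$ for $j=3,4$. Since $\frac32e^{-0.15}>1.29$, dominated convergence gives $1-g_j\geq1.28\,(1-q(t))$ for $j=3,4$, with $g_j=1-o(1)$. By (\ref{Lambda}), (\ref{sizes}) and (\ref{gauss}) it follows that $|u_j|^{s-1}\leq b^{-5/4}$ for $j=3,4$. As $|u_j|\leq u_4$ for $j\geq4$, the terms with $j\leq J$ contribute $O^*(b^{-1/4})$.

On the interval $\frac12\ln J-1\leq K\leq\frac12\ln J$ we have $\tanh^JK\leq e^{-2}$, while (\ref{density}) is at least $c\,t^2(1-q(t))$. Hence $(s-1)(1-u_J)\geq c\,t^2\Lambda$. As $|u_j|\leq u_J$ for $j\geq J$, the terms with $J<j\leq e^{5t}$ contribute at most $b\,e^{15t-ct^2\Lambda}\leq1/b$.

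For the remaining terms let $K=\artanh x'$. Then
\be
1+2\sum_{k\geq1}u_{2k}=\E\cosh2K\,,\hspace{1cm}\E e^{\pm2K}=\Big(\E\,\frac{1\pm z}{1\mp z}\Big)^b\leq e^{2\sum_k|w_k|}\leq e^{4t+1}\,.
\ee
The even moments decrease, so $|u_j|\leq e^{4t+1}/(j-1)\leq j^{-1/6}$ for $j>e^{5t}$. Since $s\geq(\ln b)^2$, these terms also contribute at most $1/b$. This proves (\ref{tail}), and in particular $\tau(Rw)\leq r^2$ for $w\in D$.

\vspace{.2cm}
We can now linearize. The moment $u_j$ is linear in the law of each of the $b$ terms in (\ref{rg}). By (\ref{series}), the derivative of $R$ along any segment of laws in $D$ is therefore given by the matrix
\be
\cL_{jk}(w)=bs\,u_j^{s-1}\,\E c_{jk}(a)\,.
\label{matrix}
\ee
For a sequence $v=(v_1,v_2,\dots)$ we write $(v_1,v_2)=\alpha_1(1,1)+\alpha_2(1,2)$, that is
\be
\alpha_1(v)=2v_1-v_2\,,\hspace{1cm}\alpha_2(v)=v_2-v_1\,,
\ee
and use the norm
\be
\|v\|=\max\{|\alpha_1(v)|,\ |\alpha_2(v)|,\ \tau(v)/r\}\,.
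\ee
Let $w^0=(t,t,0,0,\dots)$, and let $U\subset D$ be the convex set of laws with $\|w-w^0\|\leq r$. Let $\cL_0$ be the operator which multiplies $\alpha_i$ by $L_i$ and annihilates the components $k\geq3$. We show that for $w\in U$
\be
\|Rw-w^0-\cL_0(w-w^0)\|\leq r/2\,,\hspace{1cm}\|\cL(w)-\cL_0\|\leq\theta\equiv b^{-1/11}\,.
\label{key}
\ee

The first and second derivatives of $g_1$ and $g_2$ are averages of polynomials in $\tanh K$ which vanish at $\pm1$. They are bounded by $C\,\E e^{-K}=O^*(1/s)$. Consequently $\Phi$ and its first two derivatives are $O^*(1)$ on $U$. By (\ref{gauss}), the first two components of $Rw$ equal $\Phi(w_1,w_2)+O^*(r^2)$. By (\ref{tail}), $\tau(Rw)/r=O^*(b^{-3/20})$. Taylor expansion of $\Phi$ then gives the first bound in (\ref{key}).

For the second bound, take first $j,k\leq2$. The coefficients $c_{j1}$ and $c_{j2}$ are $\partial_K\tanh^jK$ and $\frac12\partial_K^2\tanh^jK$, evaluated at $\tilde K$. They are polynomials in $a$ of degree at most four. The replacement argument applied to $b-1$ terms shows that their averages equal $\partial_\mu g_j$ and $\partial_vg_j$ up to $O^*(r^2/s)$. This block of $\cL(w)$ is thus the Jacobian of $\Phi$ at $(t,t)$, up to $O^*(r)$. The entries with $j\leq2$ and $k\geq3$ are $O^*(1)$ by (\ref{cbound}), and contribute $O^*(r)$ to the operator norm. The rows $j\geq3$ contribute $O^*(b^{-1/4}/r)$, by (\ref{cbound}) and (\ref{tail}). This proves (\ref{key}).

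The operator $\cL(w)$ is also continuous in norm on $U$. Indeed, each entry is continuous, the sum over rows converges uniformly by the bound $|u_j|\leq j^{-1/6}$ for large $j$, and the columns $k\geq m$ have vanishing norm as $m\to\infty$ because of the weight $k$ in $\tau$.

\vspace{.2cm}
The $\pm J$ model starts inside $U$ for suitable $p$ and $T$. With $h=\tanh^s(1/T)$, its initial moments are
\be
w_1^{(0)}=b\,(2p-1)^sh\,,\hspace{1cm}w_2^{(0)}=b\,h^2\,,\hspace{1cm}w_{k+2}^{(0)}=h^2\,w_k^{(0)}\,.
\ee
The first two are smooth coordinates on a patch of the $p$--$T$ plane, which we take to be $|\alpha_i(w^{(0)}-w^0)|\leq r$. On this patch $h^2=O^*(1/b)$. The higher moments and their derivatives with respect to the two coordinates then have $\tau=O^*(1/b)$, so the patch lies in $U$. The Nishimori line is the segment $\alpha_2=0$, and along it $\alpha_2$ vanishes at all later steps.

Put $A_n=\alpha_1(w^{(n)}-w^0)$. By (\ref{key}), a trajectory on the Nishimori line can leave $U$ only through $|A_n|>r$, and $|A_{n+1}-L_1A_n|\leq r/2$ as long as it is in $U$. If $A_n$ maps a closed interval of $p$ onto $[-r,r]$, then $A_{n+1}$ maps a closed subinterval onto $[-r,r]$. The nested intervals have a common point $p_c$, whose trajectory never leaves $U$.

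Call a vector $v$ expanding if $\|v\|=\max_i|\alpha_i(v)|$. An operator within $\theta$ of $\cL_0$ maps an expanding vector to an expanding vector of at least twice the norm. The difference $\Delta_n$ of two trajectories in $U$ evolves by such operators, namely by averages of $\cL$ over segments. If both trajectories stay in $U$ forever, a nonzero $\Delta_n$ can never be expanding, and therefore
\be
\|\Delta_{n+1}\|=\tau(\Delta_{n+1})/r\leq\theta\,\|\Delta_n\|\,.
\label{contraction}
\ee
Applied to the critical trajectory and to its shift by one step, this shows convergence to a sequence $w^*$. Its moments are summable, so it defines a law on $(-1,1)$. It belongs to $U$ and is a fixed point of $R$. It inherits the sign property of the Nishimori line, so that negative couplings have positive probability.

By (\ref{contraction}) every trajectory which stays in $U$ converges to $w^*$, whether or not its initial law has gauge symmetry. Moreover $(p_c,T_c)$ is the only point of the patch whose trajectory stays in $U$, because the difference of two points of the patch is expanding. The multicritical point thus lies on the Nishimori line, as argued in \cite{LdH}.

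The resolvent of $\cL_0$ has norm equal to the inverse distance from the set $\{L_1,L_2,0\}$. By (\ref{key}), the spectrum of $\cL(w^*)$ lies within $\theta$ of this set. The spectral projections on unit circles around $L_1$ and $L_2$ differ by $O(\theta)$ from those of $\cL_0$, and so have rank one. Each circle then encloses one simple real eigenvalue $\lambda_i$, with a left eigenvector
\be
\ell_i=\alpha_i+O(\theta)\,.
\label{left}
\ee
This completes the proof of (i).

\vspace{.2cm}
For (ii), let $v_n$ be the derivative of $w^{(n)}$ at $(p_c,T_c)$ in a given direction. It obeys $v_{n+1}=\cL(w^{(n)})v_n$, and it is expanding for all $n$ because $v_0$ is. Along the Nishimori line $G_n=Q_n$, so that $\alpha_2(v_n)=0$. In the temperature direction (\ref{ward}) gives $2\partial_TG_n=\partial_TQ_n$, so that $\alpha_1(v_n)=0$. Thus $\|v_n\|=|\alpha_i(v_n)|$, with $i=1$ in the first case and $i=2$ in the second. By (\ref{left}), $|\ell_i(v_n)|$ is comparable to $\|v_n\|$. Since $\cL(w^{(n)})\to\cL(w^*)$ in norm,
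\be
\ell_i(v_{n+1})=(\lambda_i+o(1))\,\ell_i(v_n)\,,\hspace{1cm}n\to\infty\,.
\label{growth}
\ee
The first component of $v_n$ equals $\alpha_i(v_n)$, and also $bsG_n^{s-1}$ times the derivative of $G_n$. As $G_n$ has a positive limit, (ii) follows.

For (iii), take $p$ close to $p_c$ on the Nishimori line, and let $N$ be the first step at which the trajectory is outside $U$. Its difference $\Delta_n$ from the critical trajectory is expanding, and $\alpha_1(\Delta_n)$ has the sign of $p-p_c$. The norm of $\Delta_n$ at least doubles at each step. Both trajectories are therefore within any given distance of $w^*$ for all $n<N$, except for a number of initial and final steps that is bounded independently of $p$. The argument leading to (\ref{growth}) then gives
\be
N=(1+o(1))\,\frac{\ln(1/|p-p_c|)}{\ln\lambda_1}\,,\hspace{1cm}p\to p_c\,.
\label{exit}
\ee

Write $\omega=w_1=w_2$. At step $N$ the difference $\omega-t$ has the sign of $p-p_c$ and modulus larger than $r$. While $|\omega-t|\leq1/10$, (\ref{gauss}) gives the next value as $\omega'=b\,q(\omega)^se^{O^*(r^2)}$, and the derivative of $s\ln q(\omega)$ is at least $\Lambda/3$. Hence $|\omega-t|$ at least doubles at each step. It exceeds $1/10$ after a number of steps bounded independently of $p$, and at that stage we still have $\tau\leq r^2$. If $\omega\leq2\ln2s$, we can use (\ref{gauss}) once more, in the form
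\be
1-u_2=\big(1+O^*(r^2)\big)\,e^{-\omega/2}S(\omega)\,.
\ee
Since $S$ is decreasing, this yields
\begin{align}
\omega'&\leq b\,e^{-1.04\Lambda}\leq1/2&&\textrm{if }\ \omega<t-1/10\,,\label{para}\\
\omega'&\geq b\,e^{-0.97\Lambda}\geq2\ln2s&&\textrm{if }\ t+1/10<\omega\leq2\ln2s\,.
\end{align}

For $p>p_c$ the trajectory thus reaches $\omega\geq2\ln2s$. The sign property, with $K=\artanh x'$, then gives
\be
1-u_2\leq\E\sech K=\E e^{-K}=\big(\E\sqrt{1-z^2}\,\big)^b\leq e^{-\omega/2}\leq\frac1{2s}\,.
\ee
Hence $\omega'\geq b/2\geq2\ln2s$, and by induction $G_n\geq1-1/2s$ at all later steps.

For $p<p_c$ we use a subadditivity familiar from trees \cite{EKPS}. Consider two parallel branches whose variables have squares $X$ and $Y$. Averaging the square of their combination over the signs gives $(X+Y-2XY)/(1-XY)$, which lies between $X$ and $X+Y$. It follows that $Q_n^s\leq Q_{n+1}\leq b\,Q_n^s$. The limit defining $\xi$ therefore exists, and for every $n$
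\be
-\ln Q_n-\frac{\ln b}{s-1}\leq\frac{s^n}{\xi}\leq-\ln Q_n\,.
\ee
At step $N-1$ we have $Q_n\geq1/2$. A bounded number of steps later (\ref{para}) gives $bQ_n^s\leq1/2$, and the left hand side is at least $\ln(2b)/s-\ln b/(s-1)>0$. Thus $\xi/s^N$ is bounded above and below by positive constants independent of $p$. Together with (\ref{exit}) this proves (iii).

\vspace{.2cm}
We can now compare with (\ref{discrete}). Fix an integer $d\geq2$ and let $b=s^{d-1}$. From (\ref{main}) and (\ref{asympt}) we obtain, as $s\to\infty$,
\be
\lambda_1\sim(d-1)\ln^2s\,,\hspace{1cm}\lambda_2\sim(d-1)\ln s\,,\hspace{1cm}\phi\to2\,.
\label{limit}
\ee
The limit of the crossover exponent is the same in every dimension. If the dimension is allowed to vary, the choice $s=\lceil\exp\{(\ln b)^\gamma\}\rceil$ with $\gamma>0$ gives $\phi\to1+\gamma$. Every number $\phi\geq1$ is then a limit of crossover exponents at Nishimori points. These behaviors are collected in Table~\ref{table}.

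\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
Lattices & $\lambda_1$ & $\lambda_2$ & $\phi$\\
\hline\hline
$d=2$ \ ($b=s$) & $\ln^2s$ & $\ln s$ & $2$\\
$d=3$ \ ($b=s^2$) & $2\ln^2s$ & $2\ln s$ & $2$\\
$\ln s\sim(\ln b)^\gamma$ & $(\ln b)^{1+\gamma}$ & $\ln b$ & $1+\gamma$\\
\hline
\end{tabular}
\caption{Leading behavior of the relevant eigenvalues, and limit of the crossover exponent, for large cells. Equations (\ref{t}) and (\ref{L}) give the eigenvalues up to an error $b^{-1/11}$.}
\label{table}
\end{center}
\end{table}

Return to fixed $d$. By (\ref{main}) and (\ref{exponents}),
\be
d\nu_i=D_i(s)+O(s^{-1/11})\,,\hspace{1cm}D_i(s)=\frac{d\ln s}{\ln L_i}\,.
\ee
Regard $s$ as a real variable. Differentiation of (\ref{Lambda}) shows that the derivative of $t$ with respect to $\ln s$ tends to 2. The ratios $L_i/\Lambda$ are functions of $t$ alone, and by (\ref{F}) their logarithmic derivatives are $O(1/t)$. The derivative of $\ln L_i$ with respect to $\ln s$ is thus $O(1/\ln s)$, and
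\be
s\,D_i'(s)=(1+o(1))\,\frac{d}{\ln L_i}\,,
\ee
which is of order $1/\ln\ln s$. So $D_i$ increases to infinity, but varies by $o(1)$ over an interval $M\leq s\leq2M$. In such an interval it comes within $O(M^{-1/11})$ of an integer for at most $O(M^{10/11}\ln\ln M)$ integer values of $s$. Summing over dyadic intervals, we conclude that {\it in every integer dimension $d\geq2$, neither $d\nu_1$ nor $d\nu_2$ is an integer, except for at most $O(M^{11/12})$ of the rescaling factors $s\leq M$}. Since the increments of $D_i$ tend to zero, the fractional parts of each $d\nu_i$ are in fact dense in $[0,1]$.

On all these lattices the internal energy on the Nishimori line is exactly $1-2p$ per bond, and the specific heat is bounded \cite{Nishimori}. There are precisely two relevant directions. These properties therefore do not imply (\ref{discrete}).

The reason can be seen on any lattice. For $N_S$ spins and $N_B$ bonds, the gauge average of the disorder distribution with Nishimori temperature $1/\beta$ is $P_\beta(J)=Z_J(\beta)/\{2^{N_S}(2\cosh\beta)^{N_B}\}$, where $Z_J$ is the partition function. With $\beta_p=1/T_N(p)$ one has the known decomposition \cite{book,frustration,Iba}
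\be
[\ln Z_J(\beta)]=N_S\ln2+N_B\ln(2\cosh\beta)-{\cal S}(P_{\beta_p})-{\cal D}(P_{\beta_p}\|P_\beta)\,,
\label{entropy}
\ee
where ${\cal S}$ is the Shannon entropy and ${\cal D}\geq0$ the relative entropy. The exact energy and the bound on the specific heat say that ${\cal D}$ has a minimum at $\beta=\beta_p$. They hold at every finite size and do not involve ${\cal S}$, which is the only term that can become singular along the line.

The same point can be made in the language of scaling theory, which was not used in our proofs. There the singular free energy is $|\delta_1|^{d\nu_1}f_\pm(\delta_2|\delta_1|^{-1/\phi})$, with scaling fields $\delta_1$ and $\delta_2$. The Nishimori line is $\delta_2=0$, and the temperature does not enter $\delta_1$ at first order \cite{LdH,H3,WDZ}. The stationarity of ${\cal D}$ then amounts to $f_\pm'(0)=0$. The amplitude of the singular energy is a lattice dependent factor multiplying a universal zero, and so vanishes on every lattice. This is the possibility that was set aside in \cite{Delfino} on the ground that amplitudes are nonuniversal.

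The scope of the result should be kept in mind. It concerns hierarchical lattices with a large cell, and we have not estimated how large the cell must be. It does not give the exponents of the square or cubic lattice, and cannot exclude that some of the values proposed for them are correct for a different reason. Our lattices have large $d\nu_i$, and so do not test the inequality $d\nu_i\geq3$ also put forward in \cite{Delfino}.

\vspace{.2cm}
To summarize, we constructed the Nishimori fixed point of the $\pm J$ Ising model on diamond lattices with a large cell, and proved that it has exactly two relevant directions, one along the Nishimori line and one along the temperature axis. The corresponding exponents are given by (\ref{t}), (\ref{L}) and (\ref{exponents}), with an error that is a negative power of the cell size. In two and three dimensions, as in every higher integer dimension, the crossover exponent tends to 2 and the discretization condition is violated for almost all rescaling factors. An exact determination of the exponents on Euclidean lattices will have to use more than the regularity of the energy and the finiteness of the specific heat.

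\begin{thebibliography}{99}

\bibitem{Nishimori} H. Nishimori, Prog. Theor. Phys. 66 (1981) 1169.

\bibitem{book} H. Nishimori, {\it Statistical Physics of Spin Glasses and Information Processing}, Oxford University Press, 2001.

\bibitem{LdH} P. Le Doussal and A.B. Harris, Phys. Rev. Lett. 61 (1988) 625; Phys. Rev. B 40 (1989) 9249.

\bibitem{H3} M. Hasenbusch, F. Parisen Toldin, A. Pelissetto and E. Vicari, Phys. Rev. B 76 (2007) 184202.

\bibitem{H2} M. Hasenbusch, F. Parisen Toldin, A. Pelissetto and E. Vicari, Phys. Rev. E 77 (2008) 051115.

\bibitem{WDZ} Z.-Q. Wan, X.-D. Dai and G.-Y. Zhu, arXiv:2511.02907.

\bibitem{five} L.Ts. Adzhemyan, D.A. Davletbaeva, M.V. Kompaniets and K.J. Wiese, arXiv:2612.42102.

\bibitem{Delfino} G. Delfino, {\it Critical exponents at the Nishimori point}, arXiv:2412.07383.

\bibitem{later} G. Delfino, arXiv:2504.05842; Y. Makoudi and G. Delfino, arXiv:2605.29810.

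\bibitem{BO} A.N. Berker and S. Ostlund, J. Phys. C 12 (1979) 4961; R.B. Griffiths and M. Kaufman, Phys. Rev. B 26 (1982) 5022.

\bibitem{Nobre} F.D. Nobre, Phys. Rev. E 64 (2001) 046108.

\bibitem{HB} M. Hinczewski and A.N. Berker, Phys. Rev. B 72 (2005) 144402.

\bibitem{ONB} M. Ohzeki, H. Nishimori and A.N. Berker, Phys. Rev. E 77 (2008) 061116.

\bibitem{CE} P. Collet and J.-P. Eckmann, Commun. Math. Phys. 93 (1984) 379.

\bibitem{Kamphorst} For Kamphorst's result we rely on the account in Section 1.1 of Y.R. Pei, arXiv:2609.38220.

\bibitem{Gardner} E. Gardner, J. Physique 45 (1984) 1755.

\bibitem{Bohr} H. Bohr, Proc. London Math. Soc. (2) 13 (1914) 1.

\bibitem{Lindeberg} J.W. Lindeberg, Math. Z. 15 (1922) 211.

\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres and L.J. Schulman, Ann. Appl. Probab. 10 (2000) 410.

\bibitem{frustration} H. Nishimori, J. Phys. Soc. Jpn. 55 (1986) 3305.

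\bibitem{Iba} Y. Iba, J. Phys. A 32 (1999) 3875.

\end{thebibliography}

\end{document}
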